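\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\alp}{\operatorname{alph}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\runin}[1]{\medskip\noindent\emph{#1}}

\title{On marked and elementary Post correspondence problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Post correspondence problem can be solved in polynomial
time when the two morphisms are \emph{marked}, i.e., when the images of
distinct letters begin with distinct letters. The previous bound was
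polynomial space. The proof bounds the number of times the classical successor
construction has to be iterated, and produces all minimal solutions, which can
be exponentially long, as straight-line programs. For the larger class of
\emph{elementary} morphisms we prove that the problem is undecidable, even for
biprefix morphisms with images of length at most two. These results answer
three questions of Halava, Hirvensalo and de~Wolf.
\end{abstract}

\section{Introduction}

\noindent\emph{The Post correspondence problem,} or PCP, asks whether two
morphisms $g,h:A^*\to B^*$ agree on some nonempty word. It is
undecidable~\cite{Post}, already for $|A|=4$~\cite{HS}, and also when $g$ and
$h$ are injective~\cite{Lecerf}, biprefix~\cite{Ruohonen}, or of bounded delay
two~\cite{KS}.

\runin{Marked and elementary morphisms.}
Marked morphisms are the main tool in the proof that PCP is decidable for
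$|A|=2$~\cite{EKR}. Halava, Hirvensalo and de~Wolf~\cite{HHW} showed that
marked PCP is decidable over all alphabets, in polynomial space. Their
algorithm replaces an instance by an equivalent one, its \emph{successor}, and
repeats this until the instance becomes trivial or the sequence of instances
cycles. Counting the possible instances gives an exponential bound on the
number of rounds. They asked whether there is a polynomial-time algorithm.

They also asked whether decidability extends to two larger classes. The first
is that of the \emph{elementary} morphisms, those that do not factor through a
smaller alphabet. Ehrenfeucht and Rozenberg~\cite{ER} proved in 1978 that two
elementary morphisms agree on a regular set of words, but their proof does not
construct this set. The second is that of the \emph{strongly $k$-marked}
morphisms, for $1<k<5$. These are the prefix morphisms whose images are told
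apart by their first $k$ letters.

\runin{Our contribution.}
We show that, in a marked instance of size $L$, every minimal solution shrinks
to a single letter after $O(L^4\log L)$ rounds. Hence marked PCP is in
$\mathsf P$, and a compressed basis of the set of solutions can be computed in
polynomial time. The same holds for immersions of free groups. On the other
hand, PCP is undecidable for morphisms that are both elementary and strongly
$2$-marked. In particular, no algorithm constructs the regular set of
Ehrenfeucht and Rozenberg.

\runin{Outline.}
Section~\ref{sec-prelim} recalls the successor construction and states the
undecidability result. Section~\ref{sec-iter} bounds the number of rounds.
Section~\ref{sec-slp} derives the algorithm and Section~\ref{sec-more} applies
it to related problems. Undecidability is proved in Appendix~\ref{app}.

\runin{Related work.}
Successors, and the use of suffixes to control their size, come
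from~\cite{EKR,HHW}. A polynomial-time algorithm was known for
$|A|=2$~\cite{HH}. Ciobanu and Logan~\cite{CL} showed that successors yield a
basis of all solutions and carried the method over to immersions. Their
algorithms also wait for the sequence of instances to cycle. Our analysis
follows a solution along the sequence and needs no bound on the cycle. It uses
two classical themes, in forms that we prove below: products of fully
indecomposable matrices quickly become positive, and a word with many disjoint
parsings is periodic~\cite[Ch.~8]{Lothaire}. Simulating reversible machines by
injective instances of PCP goes back to~\cite{Lecerf,Ruohonen}. What is new in
the appendix is that the simulation can be made elementary.

\section{Preliminaries}\label{sec-prelim}

The set of letters of a word $u$ is $\alp(u)$. The longest common prefix of
two finite or infinite words is $u\wedge v$. A word \emph{has period $p\ge1$}
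if it is a prefix of $v^\omega$ for some $v$ of length $p$. Logarithms are in
base~2.

\runin{Marked instances.}
A morphism $f$ is \emph{marked} if the images of the letters are nonempty and
have pairwise distinct first letters. Marked morphisms are closed under
composition. On finite and infinite words they satisfy
\begin{equation}\label{eq-lcp}
f(u\wedge v)=f(u)\wedge f(v).
\end{equation}
Thus $f$ is injective, and $u$ is a prefix of $v$ whenever $f(u)$ is a prefix
of $f(v)$. We write $S(f)$ for the set of nonempty proper suffixes of images
of letters.

An \emph{instance} is a pair $I=(g,h)$ of marked morphisms $A^*\to B^*$. For
$L\ge2$, it is \emph{$L$-bounded} if $|S(g)|<L$ and $|S(h)|<L$. Images of
letters then have length at most $L$. An instance of \emph{size}
$L=\sum_{a\in A}|g(a)h(a)|$ is $L$-bounded and has $|A|\le L$.

The \emph{solutions} of $I$ are the words of $\Eq(I)=\{w\mid g(w)=h(w)\}$,
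including the empty word. A prefix $u$ of a solution is a solution iff
$|g(u)|=|h(u)|$. A nonempty solution is \emph{minimal} if none of its nonempty
proper prefixes is a solution. Every solution is a product of minimal ones.
By~\eqref{eq-lcp}, distinct minimal solutions have distinct first letters.

\runin{Successors.}
A \emph{block} is a pair $(u,v)$ of nonempty words with $g(u)=h(v)$ such that
no nonempty proper prefixes of $u$ and $v$ satisfy this equation. Let $A'$ be
the set of blocks, and define $g',h':A'^*\to A^*$ by $h'(u,v)=u$ and
$g'(u,v)=v$. The \emph{successor} of $I$ is $I'=(g',h')$.

\begin{lemma}[\cite{HHW,CL}]\label{lem-succ}
(i) $I'$ is an instance, $|A'|\le|A|$, and $gh'=hg'$. Whenever $g(u)=h(v)$,
there is a word $z$ with $u=h'(z)$ and $v=g'(z)$.\\
(ii) $g'$ and $h'$ restrict to the same isomorphism from $\Eq(I')$ to
$\Eq(I)$.\\
(iii) If $I$ is $L$-bounded then so is $I'$, and $I'$ can be computed in time
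polynomial in $|A|+L$.
\end{lemma}
\begin{proof}
(i) Suppose that two blocks have common images beginning with the same letter.
By~\eqref{eq-lcp}, their componentwise longest common prefix is a nonempty
pair satisfying the equation, so the blocks coincide. Hence $g'$ and $h'$ are
marked and $|A'|\le|A|$. Every pair with $g(u)=h(v)$ is a product of blocks,
which gives $z$. Part (ii) follows from (i) and injectivity.

(iii) Take a block $(u,v_1v_2)$ with $v_1,v_2$ nonempty. Write $u=u_1u_2$ with
$u_1$ shortest such that $|g(u_1)|\ge|h(v_1)|$. Then $h(v_2)=s\,g(u_2)$ for
some $s\in S(g)$. By~\eqref{eq-lcp} and the minimality of blocks, $s$
determines $(u_2,v_2)$. Thus $|S(g')|\le|S(g)|$, and symmetrically for $h'$.
To find the blocks, start from each pair of letters whose images begin alike,
and keep extending the side with the shorter image by the only letter that can
fit. Give up at a mismatch or when a side exceeds $L$ letters.
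\end{proof}

Iterating from $I_0=I$ gives instances $I_t=(g_t,h_t)$ with
$g_t,h_t:A_{t+1}^*\to A_t^*$. A solution $w$ of $I$ gives words $w_t\in A_t^*$
such that
\begin{equation}\label{eq-tower}
w_1=w,\qquad w_t=g_t(w_{t+1})=h_t(w_{t+1}),\qquad
g_th_{t+1}=h_tg_{t+1}\qquad(t\ge0).
\end{equation}
If $w$ is minimal, then $w_{t+1}$ is a minimal solution of $I_t$ for all $t$.

\runin{Undecidability.}
A morphism $A^*\to B^*$ is \emph{elementary} if it is not a composition
$A^*\to C^*\to B^*$ with $|C|<|A|$. It is \emph{biprefix} if the image of a
letter is never a prefix or a suffix of the image of another letter. Marked
morphisms are elementary. Appendix~\ref{app} proves the following.

\begin{theorem}[Elementary PCP]\label{thm-undec}
PCP is undecidable for pairs of elementary biprefix morphisms that map every
letter to a word of length one or two.
\end{theorem}

Such morphisms are strongly $k$-marked for every $k\ge2$.

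\section{Iterating the successor construction}\label{sec-iter}

We first express the number of rounds needed by a solution as a property of
the solution itself, its \emph{depth}. This lets us simplify a solution in
other ways than by taking successors. We then show that some simplification
lowers the number of letters after polynomially many rounds.

\subsection{Depth and reducible steps}

\begin{definition}[Depth]
A \emph{chain} in a solution $w$ is a sequence $u_1,\ldots,u_d$ of prefixes of
$w$, none of them a solution, such that $g(u_j)=h(u_{j+1})$ for $1\le j<d$.
The largest such $d$ is $\depth(w)$.
\end{definition}

Consecutive members of a chain are distinct. Moreover $|u_j|<|u_{j+1}|$ iff
$|u_{j+1}|<|u_{j+2}|$, so lengths are strictly monotone and the depth is
finite. A minimal solution has depth $0$ iff it is a single letter.

\begin{lemma}\label{lem-depth}
In~\eqref{eq-tower}, $\depth(w_{t+1})=\max(0,\depth(w_t)-1)$ for $t\ge1$.
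\end{lemma}
\begin{proof}
We may take $t=1$. Given a chain $u_1,\ldots,u_d$ in $w_1$ with $d\ge2$,
Lemma~\ref{lem-succ} provides $z_1,\ldots,z_{d-1}$ with $u_j=h'(z_j)$ and
$u_{j+1}=g'(z_j)$. These are prefixes of $w_2$, they satisfy
$g'(z_j)=h'(z_{j+1})$, and they are not solutions since $u_j\ne u_{j+1}$.

Conversely, from a nonempty chain $z_1,\ldots,z_{d-1}$ in $w_2$, the same
formulas define prefixes $u_1,\ldots,u_d$ of $w_1$ with $g(u_j)=h(u_{j+1})$
and $u_j\ne u_{j+1}$. As $g$ and $h$ are injective, none of them is a solution.
\end{proof}

The \emph{width} of a solution $w=xr$, where $x$ is a letter, is $|\alp(r)|$.
We call $w$ \emph{pointed} if the first letter of $g(w)$ occurs only once in
$g(w)$.

When bounding depth in terms of width and $L$, it suffices to consider pointed
minimal solutions. Indeed, if a prefix $u$ of $w$ is a solution, then
$|u_j|>|u|$ iff $|u_{j+1}|>|u|$. So a chain stays inside one minimal factor of
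$w$, whose width is at most that of $w$. To make a solution pointed, replace
its first letter $a$, in that position only, by a fresh letter $x$. Let $g(x)$
and $h(x)$ be $g(a)$ and $h(a)$ with their first letters replaced by $x$. This
preserves width, depth, minimality and $L$-boundedness.

For a pointed solution, write $w_t=x_tr_t$ with $x_t$ a letter, and put
$D_t=\alp(r_t)$. Then $x_t\notin D_t$, and $g_t,h_t$ map $D_{t+1}$ into
$D_t^+$. For $E\subseteq D_{t+1}$ let
\[
\partial_tE=\bigcup_{a\in E}\alp\bigl(g_t(a)h_t(a)\bigr)\subseteq D_t .
\]
Markedness gives $|\partial_tE|\ge|E|$, and in particular $|D_t|\ge|D_{t+1}|$.

\begin{definition}[Irreducible step]
Step $t$ is \emph{irreducible} if $|D_t|=|D_{t+1}|\ge1$ and
$|\partial_tE|>|E|$ for every nonempty proper subset $E$ of $D_{t+1}$.
\end{definition}

\begin{lemma}\label{lem-reduce}
Let $I$ be $L$-bounded and $w$ pointed. If $D_t\ne\emptyset$ and step $t$ is
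not irreducible, then some $L$-bounded instance has a nonempty solution of
width less than $|D_t|$ and of depth at least $\depth(w_{t+1})$.
\end{lemma}
\begin{proof}
If $|D_{t+1}|<|D_t|$, take $w_{t+1}$ itself. Otherwise there is a nonempty
proper subset $E$ of $D_{t+1}$ such that $F=\partial_tE$ has $|E|$ elements.
Write $g,h,w$ for $g_t,h_t,w_{t+1}$. The first letters of the words of $g(E)$
exhaust $F$. Hence $g(a)$ begins outside $F$ for every $a\notin E$, and so
does $h(a)$.

Let a bar denote the erasure of $E$ from source words and of $F$ from target
words. For $a\notin E$ put $\bar g(a)=\overline{g(a)}$ and
$\bar h(a)=\overline{h(a)}$. First letters are unchanged, so
$(\bar g,\bar h)$ is an instance. It is $L$-bounded, since its proper suffixes
are erasures of old ones. We have $\bar g(\bar u)=\overline{g(u)}$, and
likewise for $h$. So $\bar w$ is a solution of smaller width.

Let $u_1,\ldots,u_d$ be a longest chain in $w$. Then
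$\bar g(\bar u_j)=\bar h(\bar u_{j+1})$. If no $\bar u_j$ is a solution, these
words form a chain in $\bar w$ and we are done. Otherwise, by injectivity,
they are all the same solution. It is nonempty, as the first letter of $w$ is
not in $E$. We can then write $w=uyv$ and $u_j=uy_j$, where $u$ ends with a
letter $a\notin E$, the word $y\in E^*$ is as long as possible, and the $y_j$
are prefixes of $y$.

The prefixes $g(u)$ and $h(u)$ of $g(w)$ contain equally many letters outside
$F$. Thus $g(u)=zs$ and $h(u)=zs'$, where $z$ ends outside $F$ and
$s,s'\in F^*$. Here $s$ and $s'$ are proper, possibly empty, suffixes of
$g(a)$ and $h(a)$. Both $s\,g(y)$ and $s'h(y)$ are the longest word over $F$
that follows $z$ in $g(w)$, so they are equal. Restrict $g,h$ to $E$ and add a
fresh letter $x$ with images $xs$ and $xs'$. This is an $L$-bounded instance.
It has the solution $xy$, of width at most $|E|$, with the chain
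$xy_1,\ldots,xy_d$.
\end{proof}

\subsection{Sequences of irreducible steps}

This subsection shows that irreducible steps cannot follow one another for
long. They make the words $w_t$ shrink exponentially, and this forces a long
periodic factor. Irreducibility then spreads the periodicity to a whole
solution, which must therefore be short.

Fix $1\le n\le L$ and put
\[
i=n+2n\lceil\log(2n+1)\rceil,\qquad m=2nL.
\]
Let $k$ be the least positive integer with
\begin{equation}\label{eq-k}
2^{\lfloor k/(2n)\rfloor}\ \ge\ (kL+1)\,i\,L^{i+2m+2},
\end{equation}
and let $K=k+i+2m$. Then $K=O(n(i+m)\log L)=O(L^3\log L)$.

\medskip\noindent
\textbf{Assumption.} \emph{Until the end of this subsection, $w$ is a pointed
minimal solution of an $L$-bounded instance, $|D_0|=n$, and steps
$0,\ldots,K-1$ are irreducible.}

\medskip
We shall derive a contradiction. For $t\le K$ we have $|D_t|=n$, and the
numbers $N_t=|r_t|$ are positive and nonincreasing. Note that, for $t<K$,
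\begin{equation}\label{eq-long}
\text{some $a\in D_{t+1}$ has $|g_t(a)|\ge2$ or $|h_t(a)|\ge2$.}
\end{equation}
Otherwise $|g_t(r_{t+1})|=|h_t(r_{t+1})|$, and the proper prefix $x_{t+1}$ of
$w_{t+1}$ would be a solution.

\begin{lemma}\label{lem-growth}
(i) If $t+n\le K$, every letter of $D_t$ occurs at least $N_{t+n}/n$ times in
$r_t$.\\
(ii) If $t+2n\le K$, then $N_t\ge2N_{t+2n}$.
\end{lemma}
\begin{proof}
(i) Let $E_s$ be the set of letters occurring at least $N_{t+n}/n$ times in
$r_s$. Then $E_{t+n}\ne\emptyset$. Since $w_s$ is the image of $w_{s+1}$ under
both morphisms, $\partial_sE_{s+1}\subseteq E_s$. Irreducibility gives
$|E_s|\ge\min(n,|E_{s+1}|+1)$ for $t\le s<t+n$, so $E_t=D_t$.

(ii) By~\eqref{eq-long} and (i), $N_s\ge N_{s+1}+N_{t+2n}/n$ for
$t\le s<t+n$. Summing gives $N_t\ge N_{t+n}+N_{t+2n}\ge2N_{t+2n}$.
\end{proof}

Our source of periodicity is the following general fact.

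\begin{lemma}[Disjoint parsings]\label{lem-disjoint}
Let $f$ be marked with $|S(f)|<L$, and let $f(z)=u\,f(y)\,u'$. Suppose that
for no prefix $y'$ of $y$ is $u\,f(y')$ the image of a prefix of $z$. Then $y$
has a suffix of length at least $|y|-L$ with a period less than $L$.
\end{lemma}
\begin{proof}
Let $y=a_1\cdots a_\ell$, where we may assume $\ell\ge L$. For
$0\le j\le\ell$, the word $u\,f(a_1\cdots a_j)$ ends strictly inside the image
of a letter of $z$. Let $s_j\in S(f)$ be the rest of that image. For $j<\ell$,
the first letter of $s_j$ determines $a_{j+1}$. The letters of $z$ whose
images start inside $f(a_{j+1})$ are then determined one after the other, and
so is $s_{j+1}$. Two of $s_0,\ldots,s_{L-1}$ coincide, say $s_j=s_{j'}$ with
$j<j'$. Hence $a_{j+1}\cdots a_\ell$ has period $j'-j$.
\end{proof}

\begin{lemma}\label{lem-run}
For some $c\le i$, the word $r_c$ has a factor of length $L^{2m+1}$ with a
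period less than $L$.
\end{lemma}
\begin{proof}
Write $G_t=g_0\cdots g_{t-1}$ and $H_t=h_0\cdots h_{t-1}$. Choose $b\in D_k$
maximising $M=|H_k(b)|$.

\emph{$M$ is large.} For $t<K$, each letter of $D_t$ begins the $h_t$-image of
a letter of $D_{t+1}$, because the two sets have the same size. Hence
$|H_t(a)|\le M$ for all $t\le k$ and $a\in D_t$. Also $h_t(x_{t+1})$ consists
of $x_t$ and fewer than $L$ letters of $D_t$, so $|H_k(x_k)|\le1+kLM$. It
follows that $N_0\le(kL+N_k)M\le(kL+1)N_kM$. By Lemma~\ref{lem-growth}(ii)
and~\eqref{eq-k},
\begin{equation}\label{eq-M}
M\ge iL^{i+2m+2}.
\end{equation}

\emph{Two occurrences of $H_k(b)$.} Consider these sets of positions in $w_0$:
\[
P_t=\{|G_t(u)| : u\text{ a prefix of }w_t\},\qquad
Q=\{|H_k(v)| : v\text{ a prefix of }w_k\}.
\]
We have $P_0\supseteq P_1\supseteq\cdots$, and consecutive elements of $P_t$
differ by at most $L^t$.

Suppose $G_i(u)=H_k(v)$. Filling an $i\times k$ grid square by square with
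Lemma~\ref{lem-succ}(i) gives a word $z$ with $v=g_k\cdots g_{k+i-1}(z)$. If
$v$ is a prefix of $w_k$, then $z$ is a prefix of $w_{k+i}$. So $P_i\cap Q$
cuts $w_0$ into at most $N_{k+i}+1$ segments. By Lemma~\ref{lem-growth}, the
number of occurrences of $b$ in $w_k$ is at least
\[
N_{k+n}/n\ \ge\ (2n+1)N_{k+i}/n\ >\ N_{k+i}+1 .
\]
Hence two of them have their $H_k$-images in the same segment, starting at
positions $p<p'$.

Let $\ell\ge M$ be the length of the longest common prefix of the suffixes of
$w_0$ that start at $p$ and $p'$. By~\eqref{eq-lcp} for $H_k$, the sets $Q-p$
and $Q-p'$ agree on $[0,\ell]$ and contain $\ell$. For $t\le i$, let $d_t$ be
the least $d\in[1,M]$ with $p+d,\,p'+d\in P_t$, or $M+1$ if there is none.
By~\eqref{eq-lcp} for $G_t$:
\begin{quote}
$(*)$ If $d_t\le M$, the sets $P_t-p$ and $P_t-p'$ agree on $[d_t,\ell]$,
contain $\ell$, and delimit there the same sequence of letters of $w_t$.
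\end{quote}
If $d_i\le M$, the least $e\ge d_i$ with $p+e\in P_i\cap Q$ would therefore
also be the least $e\ge d_i$ with $p'+e\in P_i\cap Q$. Both $p+e$ and $p'+e$
would be the right end of the segment, which is absurd. So $d_i=M+1$.

\emph{A disjoint parsing.} Since $d_0=1$, some $c\in[1,i]$ has
$d_c-d_{c-1}\ge M/i$. The elements of $P_c$ in $[p+d_{c-1},\,p+d_c-1]$ delimit
a factor $y$ of $r_c$. By~\eqref{eq-M},
\[
|y|\ \ge\ M/(iL^i)-2\ \ge\ L^{2m+2}-2\ \ge\ L^{2m+1}+L .
\]
By $(*)$ for $t=c-1$, shifting these positions by $p'-p$ gives a second
occurrence of $g_{c-1}(y)$ in $w_{c-1}=g_{c-1}(w_c)$. By the definition of
$d_c$, none of the shifted positions is in $P_c$. Now apply
Lemma~\ref{lem-disjoint} with $f=g_{c-1}$.
\end{proof}

Call \emph{family at level $t$} a nonempty set of purely periodic infinite
words over $D_t$ that is closed under taking suffixes.

\begin{lemma}\label{lem-families}
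For some $t$ with $t+2n\le i+2m$, there are families $\Omega_s$ at levels
$s=t,\ldots,t+2n$ such that
\begin{equation}\label{eq-cover}
\Omega_s\subseteq g_s(\Omega_{s+1})\cap h_s(\Omega_{s+1})
\qquad(t\le s<t+2n).
\end{equation}
\end{lemma}
\begin{proof}
Take $c$ from Lemma~\ref{lem-run}. By~\eqref{eq-tower}, a composition of $g$'s
and $h$'s between two given levels depends only on how many of each it uses.
Let $f$ be the composition from level $c+2m$ to level $c$ with $m$ of each.
Images of letters under $f$ have length at most $L^{2m}$. So the periodic
factor of $r_c$ contains at least $L$ of the boundaries in the factorisation
$w_c=f(w_{c+2m})$. Two of these are congruent modulo the period. They delimit
a nonempty factor $z$ of $r_{c+2m}$ such that $f(z^\omega)$ has a period less
than $L$.

For $0\le a,b\le m$, apply $m-a$ of the $g$'s and $m-b$ of the $h$'s to
$z^\omega$, and let $\Omega_{a,b}$ be the set of suffixes of the result. This
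is a family at level $c+a+b$. The morphisms $g_{c+a+b}$ and $h_{c+a+b}$ give
injections
\[
\Omega_{a+1,b}\longrightarrow\Omega_{a,b}
\qquad\text{and}\qquad
\Omega_{a,b+1}\longrightarrow\Omega_{a,b}.
\]
Thus $|\Omega_{a,b}|$ is nonincreasing in both indices, and
$|\Omega_{0,0}|<L$. Since $m=2nL$, some $e\le m-2n$ has
$|\Omega_{e,e}|=|\Omega_{e+2n,e+2n}|$. All the injections within the square
$[e,e+2n]^2$ are then bijections. Take $t=c+2e$, and let $\Omega_{t+j}$ be the
union of the sets $\Omega_{e+a,\,e+j-a}$ for $0\le a\le j$.
\end{proof}

\begin{lemma}\label{lem-rigid}
For some $s<i+2m$ there are families $\Omega_s$ and $\Omega_{s+1}$, each
containing exactly one word beginning with each of the $n$ letters of its
level, such that $g_s$ and $h_s$ map $\Omega_{s+1}$ onto $\Omega_s$.
\end{lemma}
\begin{proof}
Take the families of Lemma~\ref{lem-families}. Let $U_s$ be the set of letters
occurring in $\Omega_s$. Let $V_s$ be the set of letters that occur in
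$\Omega_s$ followed by two different letters.

By~\eqref{eq-cover}, each letter of $U_s$ begins $g_s(a)$ for some
$a\in U_{s+1}$ with $g_s(a)\in U_s^+$, and the same holds for $h_s$. Hence
$|U_s|\le|U_{s+1}|$. In case of equality every $a\in U_{s+1}$ arises in this
way, so $\partial_sU_{s+1}\subseteq U_s$, and irreducibility gives $|U_s|=n$.
Therefore $U_s=D_s$ for $s\ge t+n-1$.

A letter $a\in V_s$ is the longest common prefix of two words of $\Omega_s$.
By~\eqref{eq-cover} and~\eqref{eq-lcp}, $a=g_s(a')=h_s(a'')$ for some letters
$a',a''\in V_{s+1}$. Hence $|V_s|\le|V_{s+1}|$. In case of equality, both
morphisms map $V_{s+1}$ onto $V_s$, letter to letter. Then $V_{s+1}$ is empty
or all of $D_{s+1}$ by irreducibility, and~\eqref{eq-long} excludes the
latter. So once $V_s$ is nonempty, its size grows at every later step.
Therefore $V_s=\emptyset$ for $s\le t+n$.

For $s=t+n-1$, both $\Omega_s$ and $\Omega_{s+1}$ thus have exactly one word
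for each first letter. As both have $n$ elements, the inclusions
in~\eqref{eq-cover} are equalities.
\end{proof}

\begin{proposition}\label{prop-irr}
The assumption of this subsection is contradictory.
\end{proposition}
\begin{proof}
Take $s$ from Lemma~\ref{lem-rigid}, and write $g,h,xr$ for
$g_s,h_s,w_{s+1}$. Call a finite word at level $s$ or $s+1$ \emph{admissible}
if it is a prefix of a word in the family of that level. Factors of admissible
words are admissible, and $g,h$ preserve admissibility.

We claim that $r$ is admissible. Otherwise write $r=r'ay$, where $a$ is a
letter and $y$ is the longest admissible suffix of $r$, which is nonempty. The
word of $\Omega_{s+1}$ beginning with $a$ continues with a letter $a'$ other
than the first letter of $y$. So in $\Omega_s$ the last letter of $g(a)$ is
always followed by the first letter of $g(a')$, which is not the first letter
of $g(y)$. Hence $g(y)$ is the longest admissible suffix of $w_s$. By symmetry
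so is $h(y)$. Then $g(y)=h(y)$ and $xr'a$ is a solution, contrary to
minimality.

Thus $r=v^ev_0$, where $1\le|v|\le n$ and $v_0$ is a proper prefix of $v$.
With $\delta(u)=|g(u)|-|h(u)|$ we have $\delta(xv_0)+e\,\delta(v)=0$. If
$\delta(v)=0$, the prefix $xv_0$ is a solution and so $e=0$. Otherwise
$e\le|\delta(xv_0)|\le nL$. In both cases $N_{s+1}\le n(nL+1)$. But
$s+1+k\le K$, so Lemma~\ref{lem-growth}(ii) and~\eqref{eq-k} give
$N_{s+1}\ge2^{\lfloor k/(2n)\rfloor}>n(nL+1)$.
\end{proof}

\subsection{Bounding the depth}

Let $K(L)=O(L^3\log L)$ be the largest value of $K$ above for $1\le n\le L$.

\begin{theorem}[Bound on the number of rounds]\label{thm-depth}
In an $L$-bounded instance, a solution of width $n\le L$ has depth at most
$nK(L)$.
\end{theorem}
\begin{proof}
We use induction on $n$, and may assume that the solution $w=w_1$ is pointed
and minimal. If $n=0$ it is a letter and has depth $0$. Otherwise, by
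Proposition~\ref{prop-irr} applied to the solution $w_2$ of $I_1$, some step
$t\in[1,K(L)]$ is not irreducible. For the first such $t$ we have $|D_t|=n$.
Lemma~\ref{lem-reduce} and the induction hypothesis give
$\depth(w_{t+1})\le(n-1)K(L)$. Lemma~\ref{lem-depth} gives
$\depth(w)\le t+\depth(w_{t+1})$.
\end{proof}

Although depths are polynomial, lengths need not be.

\begin{example}\label{ex-exp}
For $k\ge1$, consider the following instance of size $O(k)$.
\[
\begin{array}{c|cccc}
 & a_0 & a_j\ \ (1\le j\le k) & a_j\ \ (k<j\le 2k) & a_{2k+1}\\ \hline
g & a_0 & a_j & a_j^2 & a_{2k+1}\$\\
h & a_0a_1 & a_{j+1}^2 & a_{j+1} & \$
\end{array}
\]
It has the solution
$a_0\,a_1a_2^2\cdots a_k^{2^{k-1}}a_{k+1}^{2^{k-1}}\cdots
a_{2k-1}^2a_{2k}\,a_{2k+1}$, of length $2^{k+1}$. Any nonempty solution begins
with $a_0$, and contains $a_{j+1}$ if it contains $a_j$ with $j\le2k$. So this
is the only minimal solution.\qed
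\end{example}

\section{Compressed solutions and a polynomial-time algorithm}\label{sec-slp}

By Example~\ref{ex-exp}, a fast algorithm cannot write solutions out in full.
We represent them by \emph{straight-line programs} (SLPs), that is, lists of
definitions in which each new symbol stands for a concatenation of letters and
earlier symbols.

\begin{theorem}\label{thm-P}
Marked PCP is in $\mathsf P$. Given an instance of size $L$, one can compute
SLPs for all its minimal solutions in time polynomial in $L$. These solutions
have length at most $2^{O(L^4\log^2L)}$.
\end{theorem}
\begin{proof}
Let $T=LK(L)$ and compute $I_1,\ldots,I_T$. By Lemma~\ref{lem-succ}, each of
them is $L$-bounded and has at most $L$ source letters, so this takes
polynomial time.

Let $w$ be a minimal solution of $I$. By Theorem~\ref{thm-depth} and
Lemma~\ref{lem-depth}, $w_{T+1}$ is a minimal solution of depth $0$, hence a
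letter. With Lemma~\ref{lem-succ}(ii), the minimal solutions of $I$ are
therefore exactly the words
\[
g_1g_2\cdots g_T(a)\qquad\text{for } a\in A_{T+1}\text{ with }g_T(a)=h_T(a).
\]
They have length at most $L^T$. For the SLP, take the alphabets $A_t$ disjoint
and define each $a\in A_{t+1}$ as $g_t(a)$, for $1\le t\le T$.
\end{proof}

\section{Polynomial-time algorithms for related problems}\label{sec-more}

Having the whole basis in compressed form gives more than an emptiness test.

\begin{theorem}
Given a marked instance $I$, one can decide in polynomial time\\
(i) whether a given nondeterministic finite automaton accepts a solution of
$I$;\\
(ii) whether two given morphisms $f,f'$, not necessarily marked, agree on
$\Eq(I)$.\\
In particular, one can decide in polynomial time whether two marked instances
have the same solutions.
\end{theorem}
\begin{proof}
(i) Compute the transition relation of each minimal solution by Boolean matrix
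products along its SLP. Then take the reflexive transitive closure of the
union of these relations.

(ii) For each minimal solution $w$, build SLPs for $f(w)$ and $f'(w)$.
Equality of words given by SLPs is decidable in polynomial
time~\cite{Plandowski}.
\end{proof}

PCP for free groups is undecidable in general~\cite{Carvalho}. A homomorphism
$g:F(A)\to F(B)$ is an \emph{immersion} if the reduced words $g(a)$, for
$a\in A\cup A^{-1}$, are nonempty and have distinct first letters. For
immersions, a basis of the equaliser is computable~\cite{CL}.

\begin{theorem}
Given immersions $g,h:F(A)\to F(B)$, one can compute in polynomial time SLPs
for a free basis of $\{w\in F(A)\mid g(w)=h(w)\}$. In particular, PCP for
immersions is in $\mathsf P$.
\end{theorem}
\begin{proof}
View $g,h$ as marked morphisms of the free monoid on $A\cup A^{-1}$. There is
cancellation between $g(a)$ and $g(b)$ iff $b=a^{-1}$, and likewise for $h$.
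So the equaliser consists of the reduced solutions of this instance. If $u$ is
the longest reduced prefix of a solution $w$, then $g(u)$ and $h(u)$ are both
the longest reduced prefix of $g(w)$. Hence minimal solutions are reduced, and
they generate the equaliser.

The set of minimal solutions is closed under inversion, and its members have
distinct first letters. So there is no cancellation between two of them unless
they are mutually inverse. One word from each inverse pair therefore gives a
free basis. The pairs are recognised from first and last letters, and
Theorem~\ref{thm-P} supplies the SLPs.
\end{proof}

\section{Conclusion}

Polynomially many rounds of the successor construction expose every solution
of a marked instance, whatever the size of the alphabet. This places marked
PCP, and PCP for immersions, in $\mathsf P$. For elementary morphisms, and for
strongly $2$-marked ones, the problem is undecidable.

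We have not tried to optimise the bound of $O(L^4\log L)$ rounds. Our argument
also does not settle the complexity of the generalised marked problem, where
fixed words are added at both ends of the equation~\cite{HHH}, or of the
simultaneous problem for many marked morphisms~\cite{CL}.

\appendix
\section{Undecidability for elementary morphisms}\label{app}

The usual reductions to PCP use many more pairs than letters, so their
morphisms are not elementary. We split each step of a machine into many
rewriting passes. Each pass has its own alphabet and is simple enough to be
elementary.

\subsection{Sparse sets and moves}

A finite set $X$ of words of length one or two is \emph{sparse} if:
\begin{itemize}
\item no letter has two of the following three roles: being a word of $X$,
beginning a two-letter word of $X$, ending a two-letter word of $X$;
\item the graph with an edge $\{a,b\}$ for each $ab\in X$ has at most one
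cycle in each connected component.
\end{itemize}

\begin{lemma}\label{lem-sparse}
A morphism that maps its letters bijectively onto a sparse set $X$ is biprefix
and elementary.
\end{lemma}
\begin{proof}
The first condition makes it biprefix. To see that it is elementary, we show
that $X\subseteq Z^*$ implies $|Z|\ge|X|$. Each word of $X\setminus Z$ has two
letters, and both belong to $Z\setminus X$. By the second condition, the graph
formed by the edges in $X\setminus Z$ has at least as many vertices as edges.
So $|Z\setminus X|\ge|X\setminus Z|$.
\end{proof}

A bijection between sparse sets $X,X'$ extends to a bijection $X^*\to X'^*$.
We call it a \emph{move} and view it as a partial map on words. A
\emph{program} is a composition of moves. The inverse of a program is a
program.

Let $\Gamma$ be an alphabet in which some letters are declared \emph{initial}
and some \emph{final}. A letter may be both. A nonempty word is \emph{framed}
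if it has an initial letter in its first position and nowhere else, and a
final letter in its last position and nowhere else.

Let $\ell\in\Gamma^+$ be a word whose first letter occurs only once in $\ell$,
so that occurrences of $\ell$ never overlap. Let $\mu_{\ell,e}$ replace every
occurrence of $\ell$ by a fresh letter $e$. We declare $e$ initial if $\ell$
begins with an initial letter, and final if $\ell$ ends with a final letter.
Then $\mu_{\ell,e}$ maps framed words to framed words.

\begin{lemma}\label{lem-replace}
One can construct a program that agrees with $\mu_{\ell,e}$ on framed words.
\end{lemma}
\begin{proof}
For $|\ell|=1$ this is a renaming. Let $\ell=cd$. We may assume that $c$ is
not final and $d$ is not initial, since otherwise $\ell$ never occurs.

We first rename to $c'$ each $c$ that is followed by $d$. Use the following
five moves, where $\xi,\eta\in\{0,1\}$, brackets denote truth values, and the
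letters $p_\xi,q_\eta,m_{\xi\eta},z_\xi,c'$ are fresh. In each move, all other
letters present at that stage are mapped to themselves.
\begin{enumerate}
\item $a\mapsto a\,p_{[a=c]}$ for all non-final $a\in\Gamma$.
\item $a\mapsto q_{[a=d]}\,a$ for all non-initial $a\in\Gamma$.
\item $p_\xi q_\eta\mapsto m_{\xi\eta}$.
\item $m_{\xi\eta}\mapsto z_{\min(\xi,\eta)}\,m_{\xi\eta}$.
\item $a\,z_0\mapsto a$ for all non-final $a\in\Gamma$, and
$c\,z_1\mapsto c'$.
\end{enumerate}
All the sets involved are sparse: their graphs are forests, except for a single
$4$-cycle in move~3. After move~3, any two consecutive original letters $a,b$
are separated by $m_{[a=c][b=d]}$. Moves 4 and 5 then rename exactly the
required occurrences of $c$. The inverses of moves 3, 2 and 1, with $c'$
treated like $c$, remove the separators.

The mirror construction renames to $d'$ each $d$ that is preceded by $c'$. A
last move $c'd'\mapsto e$ completes the case $|\ell|=2$.

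For longer $\ell=\ell'd$, use induction and the identity
$\mu_{\ell,e}=\mu_{\ell',e'}^{-1}\circ\mu_{e'd,e}\circ\mu_{\ell',e'}$. Here the
leftmost factor is realised by inverting the program for $\mu_{\ell',e'}$ over
$\Gamma\cup\{e\}$.
\end{proof}

\subsection{Simulating a reversible machine}

Write the configurations of a two-counter machine as words $\#a^jq\,a^k\$$,
where $q$ is a state. The instructions on the first counter (zero test,
positivity test, increment, decrement, no operation) are rules
\[
\#q\to\#q',\qquad aq\to aq',\qquad q\to aq',\qquad aq\to q',\qquad q\to q'.
\]
Those on the second counter are their mirror images, with $\$$ in place of
$\#$. The machine is \emph{deterministic} if any two rules with the same
source state are the two tests on one counter. It is \emph{reversible} if the
same holds for target states. When it is both, a configuration contains the
left side of at most one rule and the right side of at most one rule.

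Morita~\cite{Morita} showed that deterministic reversible two-counter machines
simulate Turing machines. So it is undecidable whether such a machine, started
in a given configuration $u$, reaches a given state $q_f$ that has no outgoing
rule.

We fix the last configuration by running the computation backwards, as
in~\cite{Bennett}. Add a barred copy of each state, a reversed copy of each
rule on the barred states, and the rule $q_f\to\bar q_f$. The machine remains
deterministic and reversible. It reaches $q_f$ from $u$ iff it reaches the
barred copy $v$ of $u$.

Let $\mathcal C$ consist of the configurations and two new letters
$\alpha,\beta$. Define a partial map $\Phi$ on $\mathcal C$ by
$\Phi(\alpha)=u$ and $\Phi(v)=\beta$, and by sending any other configuration
to the next one, provided that this exists and is not $u$. A run that returns
to $u$ before reaching $q_f$ never reaches $q_f$. So it is undecidable whether
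the $\Phi$-orbit of $\alpha$ contains $\beta$.

\begin{lemma}\label{lem-program}
One can construct a program whose restriction to $\mathcal C$ is the partial
map $\Phi$.
\end{lemma}
\begin{proof}
Declare $\#,\alpha,\beta$ initial and $\$,\alpha,\beta$ final, so that all
words of $\mathcal C$ are framed. By Lemma~\ref{lem-replace} there are programs
$\Lambda$ and $R$ that perform the following replacements by fresh letters, in
the order given.
\begin{itemize}
\item $\Lambda$ replaces $\alpha$ by $\langle\alpha\rangle$, then $v$ by
$\langle v\rangle$, then the predecessor of $u$ (if any) by $\bot$, and then
the left side of each rule $\rho$ by $\langle\rho\rangle$.
\item $R$ replaces $u$ by $\langle\alpha\rangle$, then $\beta$ by
$\langle v\rangle$, and then the right side of each rule $\rho$ by
$\langle\rho\rangle$.
\end{itemize}
Let $\iota$ be the identity move on $\#,\$,a$ and the bracketed letters, and
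let $z\in\mathcal C$. If $\Phi(z)$ is defined, then
$\iota(\Lambda(z))=R(\Phi(z))$. If not, $\Lambda(z)$ contains a state, $\bot$
or $\beta$, and $\iota$ is undefined on it. So
$R^{-1}\circ\iota\circ\Lambda$ is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-undec}}

Let $B$ contain all letters used in the program of Lemma~\ref{lem-program}.
Begin the program with the identity move on $B\setminus\{\beta\}$, and end it
with the identity move on $B\setminus\{\alpha\}$. It still computes $\Phi$ on
$\mathcal C$. Let its moves be $\pi_j:X_j^*\to X_j'^*$ for $0\le j<m$, where
$m\ge2$. Indices of moves and of alphabet copies are read modulo $m$.

Take disjoint copies $B_0,\ldots,B_{m-1}$ of $B$, and write $x^{(j)}$ for the
copy of a word $x$ over $B_j$. The source letters of the PCP instance are the
following pairs, and $g,h$ select their first and second components:
\[
\bigl({\vdash},\ {\vdash}\alpha^{(0)}\bigr),\qquad
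\bigl(\beta^{(0)}{\dashv},\ {\dashv}\bigr),\qquad
\bigl(x^{(j)},\ \pi_j(x)^{(j+1)}\bigr)\quad\text{for }x\in X_j .
\]
We call them the start pair, the end pair, and the pairs of move $j$. On each
side, the images are distinct and form a union of sparse sets over disjoint
alphabets. The two added moves ensure this disjointness for $\beta^{(0)}$ and
$\alpha^{(0)}$. By Lemma~\ref{lem-sparse}, $g$ and $h$ are elementary and
biprefix.

Let $z_0=\alpha^{(0)}$, and let $z_{k+1}\in B_{k+1}^+$ be obtained from $z_k$
by the move $\pi_k$, when this is defined. The words $z_k$ with $m\mid k$ are
the copies over $B_0$ of the $\Phi$-orbit of $\alpha$.

Suppose the orbit contains $\beta$, say $z_N=\beta^{(0)}$. Take the start pair,
then the pairs that parse $z_0,\ldots,z_{N-1}$, then the end pair. Both images
of this word are ${\vdash}z_0z_1\cdots z_N{\dashv}$.

Suppose now that the orbit does not contain $\beta$, so that no $z_k$ contains
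$\beta^{(0)}$, and that $g(w)=h(w)$ for a nonempty $w$. We show that every
$z_k$ is defined and that $w$ has suffixes $y_0,y_1,\ldots$ of strictly
decreasing lengths with
\[
g(y_k)=z_k\,h(y_k).
\]
This is absurd, since $w$ is finite.

Only the start pair has components that begin alike. So $w$ begins with it,
and we let $y_0$ be the rest of $w$. Given $y_k$, write $y_k=y\,y_{k+1}$, where
$y$ is the longest prefix made of pairs of move $k$. The first letter of $z_k$
forces $y$ to be nonempty, so $h(y_k)$ begins with a letter of $B_{k+1}$. Hence
$g(y)$ and $z_k$ are both the longest prefix of $g(y_k)$ over
$B_k\setminus\{\beta^{(0)}\}$. Thus $z_{k+1}$ is defined and equals $h(y)$.
Cancelling $z_k$ gives $g(y_{k+1})=z_{k+1}h(y_{k+1})$.

So $g$ and $h$ agree on a nonempty word iff the $\Phi$-orbit of $\alpha$
contains $\beta$, which is undecidable.\qed

\end{document}
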